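\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\LIND}{\mathsf{LIND}}
\newcommand{\LLIND}{\mathsf{LLIND}}
\newcommand{\Sb}{\Sigma^b_{i+1}}
\newcommand{\sSb}{\mathsf{s}\Sigma^b_{i+1}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\rd}{\mathsf{r}}
\newcommand{\qd}{\mathsf{q}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\hyp}{\Sigma^p_{i+1}\not\subseteq\Delta^p_{i+1}/\poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Open Problem}

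\title{Two Models that Separate Replacement and Length Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ježil and Tsintsilidas proved that if $\hyp$, then the theories
\[
\T^i_2,\quad \T^i_2+\BB(\Sb),\quad \T^i_2+\LLIND(\sSb),\quad \T^i_2+\LLIND(\Sb),\quad \mathsf{S}^{i+1}_2
\]
are pairwise distinct, where $\T^0_2$ stands for $\PV_1$. Their proof passes through witnessing theorems and lower bounds for Student-Teacher games. We give a shorter proof that uses neither.
\begin{enumerate}[label=(\alph*)]
\item All the separations come from two models, which are read off one run of a brute-force algorithm in a nonstandard model of true arithmetic. The ingredients are an averaging argument, a pigeonhole argument and an induction on formulas.
\item The same lemmas give short proofs of the round and query hierarchies for Student-Teacher games, and of a common form of the witnessing theorems.
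\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Context and Motivation}

The theory $\mathsf{S}^{i+1}_2$ of Buss \cite{Bus86} extends $\T^i_2$ by length induction for $\Sb$ formulas. This scheme has two natural weakenings. One can shorten the induction, for instance to double length ($\LLIND$). Or one can keep only the replacement scheme $\BB$, which collects the witnesses of a short list of statements into one sequence.

Krajíček, Pudlák and Takeuti \cite{KPT91} separated $\T^i_2$ from $\mathsf{S}^{i+1}_2$ assuming $\hyp$. The theories in between took longer. Buss and Ressayre asked about the strength of replacement \cite{CK93}, and Pollett asked whether double length induction is weaker for strict formulas than for general ones \cite{Pol97}. Zambella \cite{Zam96} separated replacement from length induction. At the lowest level, Cook and Thapen \cite{CT06} separated replacement from $\PV_1$ assuming that factoring is hard, and Garlík \cite{Gar16} separated the two forms of double length induction using a one-way permutation.

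Ježil and Tsintsilidas \cite{JT26} answered both questions at every level under the assumption of \cite{KPT91}. Their argument has three layers. They prove two lower bounds for Student-Teacher games. They then prove two witnessing theorems, each by designing a relativised universal theory and establishing a conservation result with Herbrand saturated models \cite{Avi02}. Finally, they derive the hard principles inside the stronger theories.

\paragraph{Our Contributions.}
We construct the countermodels directly. The proof needs no Herbrand or KPT theorem, no auxiliary theories, no conservation results and no derivations in weak arithmetic.

Here is the idea. Take many instances of a hard problem. An algorithm works in stages. At each stage it applies the first $c$ polynomial-time functions to its history, and asks for a witness of every instance that they name. It asks too few questions to find all the witnesses. Now let $c$ be nonstandard, and stop the run at a suitable cut of stages. The run up to the cut generates a model of short induction. This model has a witness for each instance it can name, but no sequence of all the witnesses, so long replacement fails. Adding the indices of all instances gives a second model, in which replacement holds and long induction still fails.

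The separations are those of \cite{JT26}, and several tools are older. The averaging argument comes from \cite{KPT91,KPS90}, and the form of algorithm to which we apply it appears in \cite[Section~2]{CT06}. The cut is a version of the semiregular cuts of Kirby and Paris \cite{KP77}. Building a model of length induction from a nonstandard computation goes back to Wilkie's proof of Buss's witnessing theorem (see \cite[Chapter~V]{HP93}); related work includes \cite{Pud92,BR10,Gar16}. Obtaining replacement by adding small elements is an idea of \cite{Zam96,CT06}, with a precedent in \cite{PK78}. Our contribution is a single construction in which these ideas give all the separations at once.

\subsection{Our results}

Fix $i\geq 0$. Let $\T$ be $\PV_1$ if $i=0$, and $\T^i_2$ otherwise.

\subsubsection{Separations of Theories}

The main theorem is the following.

\begin{theorem}[\cite{JT26}]\label{thm:main}
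If $\hyp$, then the theories
\[
\T,\quad \T+\BB(\Sb),\quad \T+\LLIND(\sSb),\quad \T+\LLIND(\Sb),\quad \mathsf{S}^{i+1}_2
\]
are pairwise distinct.
\end{theorem}

We prove it through a parametrised version. A \emph{bound} is a nondecreasing $\PV$ function $\bd$ with $\bd(n)\leq n$. Write $\bd_2\ll\bd_1$ if, for every $d$, we have $(\bd_2(n^d)+2)^d\leq \bd_1(n)$ for all large $n$. For example, $\log\log\ll\log\ll\mathrm{id}$, and $0\ll\bd$ for every unbounded $\bd$.

\begin{theorem}\label{thm:general}
Assume $\hyp$, and let $\bd_2\ll\bd_1$ be bounds.
\begin{enumerate}[label=(\alph*)]
\item $\T+\LIND(\sSb,\bd_2)+\BB(\sSb,\bd_2)$ proves neither $\BB(\sSb,\bd_1)$ nor $\LIND(\sSb,\bd_1)$.
\item $\T+\LIND(\Sb,\bd_2)+\BB(\Sb)$ does not prove $\LIND(\sSb,\bd_1)$.
\end{enumerate}
\end{theorem}

Part (b) with $\bd_2=0$ is Theorem~1.11 of \cite{JT26}. Part (a) gives their Theorems~1.9, 1.10 and~1.12, with one qualification. Those theorems are stated under the condition that $\bd_1$ eventually exceeds every power of $\bd_2$, but their proofs also use $\bd_1(n^2)\leq\bd_1(n)^{k_0}$ for a constant $k_0$ and all large $n$. For unbounded $\bd_1$, the two conditions together imply $\bd_2\ll\bd_1$. The second condition holds for all the usual bounds, but it is not automatic.\footnote{It fails if $\bd_1(n)$ is the largest tower of twos not exceeding $n$. The argument in \cite[Appendix~A.2]{JT26} yields a $k_0$ that depends on $n$.} Section~\ref{sec:growth} shows what we can prove without it. Theorem~\ref{thm:main} is not affected.

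\subsubsection{Student-Teacher Games}

Let $\ST[r,q]$ be the class of problems solvable in $r(m)$ rounds with $q(m)$ candidates per round, on inputs of length $m$. Our averaging lemma also gives Theorems~1.4 and~1.5 of \cite{JT26}.

\begin{theorem}\label{thm:games}
Assume $\hyp$. Let $\varepsilon>0$, and let $r,q,r_1,q_1,r_2,q_2$ be positive, polynomially bounded, polynomial-time functions.
\begin{enumerate}[label=(\alph*)]
\item If $r=O(m^{1-\varepsilon})$, then $\ST[r+1,1]\not\subseteq\ST[r,q]$.
\item If $r_1q_1>r_2q_2$ and $r_2q_2=O(m^{1-\varepsilon})$, then $\ST[1+r_1,q_1]\not\subseteq\ST[1+r_2,q_2]$.
\end{enumerate}
\end{theorem}

In \cite{JT26} the functions are only required to be ``sublinear''. The proofs there split the input into $r$, respectively $r_1q_1$, instances, and need the length of an instance to be polynomially related to $m$. The bounds $O(m^{1-\varepsilon})$ make this requirement explicit.

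\subsubsection{Witnessing with Student-Teacher Games}

The model construction also yields witnessing, as a by-product and with no hardness assumption.

\begin{theorem}\label{thm:witness}
Let $\rd,\qd$ be bounds and let $\varphi\in\Sigma^b_i\cup\Pi^b_i$. Suppose that
\[
\T+\LIND(\sSb,\rd)+\BB(\sSb,\qd)\vdash\forall x\,\exists y\leq t(x)\,\forall z\leq t(x)\ \varphi(x,y,z).
\]
Then for some constant $d$, writing $n=|x|+2$, the problem given by $\varphi$ is in
\[
\ST\big[(\rd(n^d)+2)^d,\ (\rd(n^d)+\qd(n^d)+2)^d\big].
\]
If $\qd=\mathrm{id}$, the same holds with $\Sb$ in place of $\sSb$.
\end{theorem}

The case $\rd=0$ gives constantly many rounds. In the case $\qd=0$, the candidates can be proposed one at a time at a polynomial cost in rounds. These cases correspond to Theorems~4.11 and~4.15 of \cite{JT26} for the strict schemes. We do not revisit the applications to circuit bounds given there.

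\subsection{Open Problems}

The assumption $\hyp$ gives hardness only at infinitely many lengths, and irregular bounds might be close to each other at exactly those lengths.

\begin{problem}
Does Theorem~\ref{thm:general} hold whenever $\bd_1$ is unbounded and eventually exceeds every power of $\bd_2$? Does Theorem~\ref{thm:games}(a) hold for $r(m)=\lceil m/\log m\rceil$?
\end{problem}

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:games} proves the averaging lemma and Theorem~\ref{thm:games}. Section~\ref{sec:models} builds the models, and Section~\ref{sec:sep} proves Theorems~\ref{thm:general} and~\ref{thm:main}. Section~\ref{sec:witness} proves Theorem~\ref{thm:witness}. A reader interested only in the main theorem can skip Sections~\ref{sec:hier}, \ref{sec:growth} and~\ref{sec:witness}.

\section{Preliminaries}\label{sec:prelim}

We work in the language of $\PV$; see \cite{Bus86,KPT91} for the standard facts below. Numbers are identified with their binary expansions, $|x|$ is the length of $x$, and $(y)_j$ is the $j$th entry of the sequence $y$. Finite sets are coded as lists. A function, predicate or algorithm is \emph{feasible} if it runs in polynomial time with a $\Sigma^p_i$ oracle.

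Call a formula \emph{basic} if it lies in $\Sigma^b_i\cup\Pi^b_i$. Basic formulas define feasible predicates, and every $\Pi^p_i$ predicate is defined in $\N$ by a strict $\Pi^b_i$ formula (an open formula if $i=0$). Once negations are pushed inwards, a $\Sb$ formula is built from basic formulas by $\land$, $\lor$, bounded $\exists$ and sharply bounded $\forall$. The \emph{strict} formulas, forming the class $\sSb$, are those of the form $\exists y\leq t\ \theta$ with $\theta$ strict $\Pi^b_i$ (sharply bounded if $i=0$).

\begin{definition}
For a bound $\bd$ and a formula $\varphi$, possibly with parameters, the axioms are
\begin{align*}
\LIND(\varphi,\bd):&\quad \varphi(0)\land\forall j<\bd(|x|)\,\big(\varphi(j)\to\varphi(j+1)\big)\ \to\ \varphi(\bd(|x|)),\\
\BB(\varphi,\bd):&\quad \forall j\leq\bd(|x|)\,\exists y\leq t\ \varphi(j,y)\ \to\ \exists Y\,\forall j\leq\bd(|x|)\ \varphi(j,(Y)_j).
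\end{align*}
We omit $\bd$ when it is the identity. The scheme $\LLIND$ is $\LIND$ with the bound $\log n:=|n|$.
\end{definition}

The theory $\T$ is axiomatised by true universal sentences and, if $i\geq1$, induction for $\Sigma^b_i$ formulas. Moreover, $\mathsf{S}^{i+1}_2=\T+\LIND(\Sb)$.

Throughout, $M$ is a countable proper elementary extension of $\N$. Arithmetically definable functions extend to $M$ and keep their first-order properties. Finite sets and sequences in $M$ are always understood to be coded in $M$. ``Feasible function'' always means a standard one.

\begin{lemma}\label{lem:closed}
Let $K\subseteq M$ be nonempty and closed under feasible functions. Then basic formulas with parameters in $K$ have the same truth value in $K$ and $M$, and $K\models\T$.
\end{lemma}

\begin{proof}
If a basic formula $\exists y\leq t\ \theta$ is true, a witness can be found feasibly: by trying all values if the quantifier is sharply bounded, and by binary search otherwise. The same holds for counterexamples to universal quantifiers. The first claim follows by induction on formulas. Universal axioms pass from $M$ to $K$. Finally, if $\theta$ is basic, $a\in K$ and $\theta(0)\land\neg\theta(a)$, then binary search finds $j<a$ in $K$ with $\theta(j)\land\neg\theta(j+1)$.
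\end{proof}

\section{Student-Teacher Games}\label{sec:games}

In this section and in Section~\ref{sec:sep}, fix $L\in\Sigma^p_{i+1}\setminus(\Delta^p_{i+1}/\poly)$. Write $x\in L\iff\exists y\,R(x,y)$, where $R\in\Pi^p_i$ and $R(x,y)$ implies a polynomial bound on $|y|$ in terms of $|x|$. Such a $y$ is a \emph{witness} for $x$. Let $w(x)$ be the least witness, and let $L_n$ be the set of members of $L$ of length $n$. A \emph{full sequence} for $(x_0,\dots,x_p)$ is a $y$ such that $R(x_j,(y)_j)$ holds for all $j\leq p$.

\subsection{One More Witness}

The next lemma is our only use of the hardness of $L$.

\begin{lemma}\label{lem:onemore}
Let $p=p(n)$ be polynomially bounded. No feasible algorithm does the following for all large $n$: given any $x_0,\dots,x_p\in L_n$, it adaptively asks for $w(x_j)$ for at most $p$ indices $j$, and outputs a full sequence.
\end{lemma}

\begin{proof}
Suppose that some algorithm does, and fix a large $n$. A \emph{hint} consists of an index $j$ together with $x_l\in L_n$ and $w(x_l)$ for all $l\neq j$. It \emph{solves} $x\in L_n$ if the algorithm, run with $x_j=x$, never asks about $j$. In that case the hint lets us simulate the run and obtain a witness for $x$.

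Let $U\subseteq L_n$ be nonempty. On every tuple in $U^{p+1}$ some index is not asked about, so a single index $j$ is not asked about on at least a $1/(p+1)$ fraction of the tuples. By averaging over the other coordinates, some hint solves at least a $1/(p+1)$ fraction of $U$. Start with $U=L_n$ and repeatedly remove the solved elements. Since $2^n(1-\frac1{p+1})^{(p+1)n}<1$, at most $(p+1)n$ hints solve all of $L_n$.

Take these hints as advice. On input $x$, try the clocked simulation with each hint, and accept if a witness for $x$ appears. This puts $L$ in $\Delta^p_{i+1}/\poly$, a contradiction.
\end{proof}

\subsection{Adaptivity and Parallelism}\label{sec:hier}

A \emph{problem} is given by a feasible predicate $\varphi$ such that $\forall x\,\exists y\,\forall z\,\varphi(x,y,z)$, where $|y|$ and $|z|$ are polynomially bounded. In each round of the game on input $x$, a feasible Student proposes some candidates $y$. The Teacher then \emph{refutes} each of them, if possible, by giving a $z$ with $\neg\varphi(x,y,z)$. The problem is in $\ST[r,q]$ if some Student, proposing at most $q(|x|)$ candidates per round, can never have all candidates refuted for $r(|x|)$ rounds.

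\begin{proof}[Proof of Theorem~\ref{thm:games}]
Put $P=r$ in part (a) and $P=r_2q_2+1$ in part (b), and fix an integer $d>1/\varepsilon$. For large $m$, read an input of length $m$ as strings $x_0,\dots,x_{P(m)-1}$ of length $\lfloor m^{1/d}\rfloor$, followed by padding. For the finitely many other $m$, declare every answer correct. We will contradict Lemma~\ref{lem:onemore} with $p(n)=P(n^d)-1$, by padding its inputs to length $n^d$ and playing the Teacher.

(a) The problem is to find $y$ for which no pair $(j,z)$ satisfies $R(x_j,z)\land\neg R(x_j,(y)_j)$. A Student who proposes the witnesses learnt so far learns a new one from each refutation. So the problem is in $\ST[r+1,1]$.

Suppose that it is in $\ST[r,q]$, and let all $x_j$ be in $L$. If the candidates of a round between them contain a witness for every $x_j$, output a full sequence and stop. Otherwise choose an $x_j$ that they all miss and ask for $w(x_j)$. The pair $(j,w(x_j))$ refutes all of them. We must stop by round $r$, after at most $r-1=p$ questions.

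(b) The problem is to find either an index $j$ with $x_j\notin L$, or a full sequence. An index is refuted by a witness for $x_j$, and any other wrong answer is refuted by every $z$. A Student can propose all $P\leq r_1q_1$ indices in $r_1$ rounds, and then the sequence of replies. So the problem is in $\ST[1+r_1,q_1]$.

Suppose that it is in $\ST[1+r_2,q_2]$, and let all $x_j$ be in $L$. If a round contains a full sequence, output it and stop. Otherwise refute all candidates, asking for $w(x_j)$ for each proposed index $j$. We must stop by round $1+r_2$, after at most $r_2q_2=p$ questions.
\end{proof}

\section{The Model Construction}\label{sec:models}

Let $F_0,F_1,\dots$ list all binary feasible functions by means of clocked oracle machines, so that $F_e(s,u)$ is arithmetically definable in $e,s,u$. In this section we fix a nonstandard $c\in M$ and elements $n,B\geq2$ of $M$, and put $N=B^c$. We also fix $Q\geq N$ and a chain of finite sets $A_0\subseteq\dots\subseteq A_N$ in $M$. Write $s_k=(A_0,\dots,A_k)$ for the history up to stage $k$. We assume that the chain is \emph{$Q$-closed}, meaning that
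\[
F_e(s_k,u)\in A_{k+1}\quad\text{whenever } k<N,\ e<c,\ u<Q^c \text{ and } |F_e(s_k,u)|\leq n^c.
\]

\subsection{The Cut}

\begin{lemma}\label{lem:cut}
There is a nonempty initial segment $I$ of $[0,N)$ with the following property. For every finite set $Z$ in $M$ with fewer than $B$ elements, there is $l\in I$ such that $Z\cap I\subseteq[0,l)$.
\end{lemma}

\begin{proof}
As $M$ is countable, we can list these sets as $Z_\nu$, $\nu\in\N$. We choose nested intervals $J_\nu=[l_\nu,l_\nu+B^{c-\nu})$, starting with $J_0=[0,N)$. Split $J_\nu$ into $B$ equal intervals, and let $J_{\nu+1}$ be one that misses $Z_\nu$. Put $I=\bigcup_\nu[0,l_\nu]$. Each element of $I$ lies below $l_{\nu+1}$ or in $J_{\nu+1}$, so $Z_\nu\cap I\subseteq[0,l_{\nu+1})$.
\end{proof}

Fix such an $I$, independently of $Q$. Taking $Z$ to be a singleton shows that $I$ is closed under successor.

\begin{definition}
An element $v\in M$ is \emph{short} if $|v|\leq n^d$ for some $d\in\N$, and \emph{$Q$-small} if $v\leq Q^d$ for some $d\in\N$. The model $K=K_Q$ consists of all short values $F_e(s_k,u)$ with $e\in\N$, $k\in I$ and $u$ a $Q$-small number.
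\end{definition}

We use three properties of $K$.
\begin{enumerate}[label=(K\arabic*)]
\item Every short $Q$-small number is in $K$.
\item Every element of $K$ belongs to $A_k$ for some $k\in I$.
\item If $F$ is feasible, $k\in I$ and $\bar a\in K$, then $F(s_k,\bar a)$ is in $K$ provided it is short.
\end{enumerate}
The first is immediate. The second holds because the chain is $Q$-closed, $c$ is nonstandard and $I$ is closed under successor. For the third, consider the finitely many histories involved. Each is computed from the latest one and its own index, which is less than $N\leq Q$. These indices and the parameters $u$ can be packed into one $Q$-small number.

Feasible functions map short arguments to short values. So $K$ is closed under them by (K3), and $K\models\T$ by Lemma~\ref{lem:closed}.

\subsection{Truth in the Model}

Call a $\Sb$ formula \emph{admissible} if $Q\geq n$, or if it is built from basic formulas without using sharply bounded $\forall$. Strict formulas are always admissible.

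For an admissible $\psi$ and a finite set $A$, obtain $\psi^A$ by restricting to $A$ the existential quantifiers used in building $\psi$ from basic formulas. This is a feasible predicate of $A$ and the free variables, and it is monotone in $A$. Given values of the free variables, the \emph{stage} of $\psi$ is the least $k$ with $M\models\psi^{A_k}$, or $N$ if there is none. The stage is an $M$-definable function of these values.

\begin{lemma}\label{lem:truth}
An admissible formula with parameters in $K$ is true in $K$ if and only if its stage is in $I$.
\end{lemma}

\begin{proof}
We use induction on the formula. A basic formula has stage $0$ or $N$, and Lemma~\ref{lem:closed} applies. The stage of a conjunction is the maximum of the two stages, and that of a disjunction is the minimum.

The case $\forall j\leq|t|\ \eta(j)$ arises only if $Q\geq n$. Then every $j\leq|t|$ is in $K$ by (K1). The stage of the formula is the maximum of the stages of the $\eta(j)$. This maximum is attained, so it is in $I$ exactly when they all are.

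Finally, consider $\exists y\leq t\ \eta(y)$. If it has a witness $y$ in $K$, then (K2) and the induction hypothesis give $k\in I$ with $y\in A_k$ and $\eta^{A_k}(y)$. Conversely, suppose that its stage $k$ is in $I$. The least $y\in A_k$ with $y\leq t$ and $\eta^{A_k}(y)$ is in $K$ by (K3), and $K\models\eta(y)$ by the induction hypothesis.
\end{proof}

\begin{proposition}\label{prop:axioms}
Let $\rd,\qd$ be bounds such that $\rd(n^c)+2\leq B$ and $\qd(n^d)$ is $Q$-small for every $d\in\N$. Then $K$ satisfies $\LIND(\varphi,\rd)$ and $\BB(\varphi,\qd)$ for every admissible $\varphi$.
\end{proposition}

\begin{proof}
Let $x\in K$. By (K1), all numbers up to $\rd(|x|)$ and up to $\qd(|x|)$ are in $K$.

For induction, put $m=\rd(|x|)\leq B-2$. The stages of $\varphi(0),\dots,\varphi(m)$ form a set with fewer than $B$ elements. By Lemmas~\ref{lem:cut} and~\ref{lem:truth}, there is $l\in I$ such that, for $j\leq m$, we have $K\models\varphi(j)$ exactly when the stage of $\varphi(j)$ is less than $l$. So $\{j\leq m: K\models\varphi(j)\}$ is definable in $M$, and induction in $M$ applies to it.

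For replacement, put $m=\qd(|x|)$, and suppose that $K\models\exists y\leq t\ \varphi(j,y)$ for all $j\leq m$. The stages of these formulas are in $I$, and hence so is their maximum $k$. Let $y_j$ be the least $y\in A_k$ with $y\leq t$ and $\varphi^{A_k}(j,y)$. Since $m\leq|x|$, the sequence $(y_0,\dots,y_m)$ is short and is feasibly computed from $s_k$, $x$, $t$ and the parameters. So it is in $K$ by (K3). Each $\varphi(j,y_j)$ has stage at most $k$, and therefore holds in $K$.
\end{proof}

\section{Separations of Theories}\label{sec:sep}

\subsection{One Run and Two Models}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $c\geq1$, consider the following algorithm $\mathcal{A}_c$. Its input is $X=(x_0,\dots,x_p)$, where $x_j\in L_n$ and $p=\bd_1(n)$. It sets $B=\bd_2(n^c)+2$, $N=B^c$ and $A_0=\{X\}$. For each $k<N$, it forms $A_{k+1}$ by adding to $A_k$:
\begin{enumerate}
\item every value $F_e(s_k,u)$ of length at most $n^c$ with $e<c$ and $u<n^c$;
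\item the witness $w(x_j)$, which it asks for, for every $j\leq p$ of the form $F_e(s_k,u)$ with $e<c$ and $u<N^c$.
\end{enumerate}
At the end it outputs a full sequence if $A_N$ contains one.

Fix $c$. Since $\bd_2\ll\bd_1$, for large $n$ the number of questions is at most
\[
cN^{c+1}\leq B^{c(c+2)}\leq p.
\]
In particular $N\leq p\leq n$. Each stage adds polynomially many numbers of polynomial length, with polynomials that do not depend on the stage, so $\mathcal{A}_c$ is feasible. By Lemma~\ref{lem:onemore}, the following first-order statement is true in $\N$:
\begin{quote}
For every $c\geq1$ there are $n$ and an input $X$ such that $N\leq n$ and $A_N$ contains no full sequence.
\end{quote}
It is therefore true in $M$. Take such $n$ and $X$ for a nonstandard $c$. By step~1 the chain is $n$-closed, and hence $N$-closed. So we have two models $K_N\subseteq K_n$, and Proposition~\ref{prop:axioms} gives
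\begin{align*}
K_N&\models\T+\LIND(\sSb,\bd_2)+\BB(\sSb,\bd_2),\\
K_n&\models\T+\LIND(\Sb,\bd_2)+\BB(\Sb).
\end{align*}

Both models contain $X$, and so also $x_0$ and $p=\bd_1(|x_0|)$. For a large enough $d\in\N$, the element $t=2^{n^d}$ of $K_N$ bounds all witnesses of the $x_j$ and all sequences of at most $p+1$ of them. We need two facts.
\begin{enumerate}[label=(\roman*)]
\item \emph{Neither model contains a full sequence.} Both are subsets of $A_N$ by (K2). Being a full sequence is a basic property, so it has the same meaning in the models as in $M$.
\item \emph{If $j\leq p$ is in $K_N$, then so is $w(x_j)$.} By step~2, $w(x_j)\in A_{k+1}$ for some $k\in I$. It is the least witness for $x_j$ in $A_{k+1}$, so (K3) applies.
\end{enumerate}
These facts say that $\BB(\sSb,\bd_1)$ fails in $K_N$, for the formula $R((X)_j,y)$.

For induction, let $\psi(m)$ be a strict formula $\exists y\leq t\ \theta(m,y)$, where $\theta$ defines the $\Pi^p_i$ predicate ``$m\leq p$ and $R(x_j,(y)_j)$ for all $j\leq m$''. In both models, $\psi(0)$ holds by (ii) and $\psi(p)$ fails by (i). It remains to check $\psi(m)\to\psi(m+1)$ for $m<p$.

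In $K_N$ this follows from (ii), by appending $w(x_{m+1})$ to the witnesses for $x_0,\dots,x_m$. Now suppose that $K_n\models\psi(m)$. By Lemma~\ref{lem:truth}, $\psi^{A_k}(m)$ holds for some $k\in I$. Let $m'\leq p$ be largest with $\psi^{A_k}(m')$. Then $m'\in K_N$ by (K3), and $K_N\models\psi(m')$ by Lemma~\ref{lem:truth}. Hence $m\leq m'<p$ and $K_N\models\psi(m'+1)$. The sequence that witnesses this also shows $K_n\models\psi(m+1)$. Thus $\LIND(\sSb,\bd_1)$ fails in both models.
\end{proof}

\subsection{The Five Theories}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:general}(a) with $(\bd_2,\bd_1)=(\log,\mathrm{id})$ separates the first theory from the second. Part (b) with $(0,\log)$ shows that the first two do not prove $\LLIND(\sSb)$, whereas the last three do. Part (b) with $(\log,\mathrm{id})$ separates the third and fourth from $\mathsf{S}^{i+1}_2$.

To separate the third from the fourth, take the model $K_N$ for $(\log,\mathrm{id})$, so that $p=n=|x_0|$. It satisfies $\T+\LLIND(\sSb)$. We show that it violates $\LLIND(\Sb)$, using the doubling argument by which this scheme proves replacement \cite{All91}. For $l\leq|n|$, let $\chi(l)$ be the $\Sb$ formula
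\[
\forall j\leq|x_0|\ \exists y\leq t\ \forall j'\leq|x_0|\ \big(j\leq j'<j+2^l\to R(x_{j'},(y)_{j'-j})\big).
\]
In $K_N$, the formula $\chi(0)$ holds by (ii). Also $\chi(l)$ implies $\chi(l+1)$: concatenate the lists of witnesses for $j$ and $j+2^l$, or keep the first list if $j+2^l>p$. But $\chi(|n|)$ fails by (i), since for $j=0$ it asks for a full sequence.
\end{proof}

\subsection{The Growth Condition}\label{sec:growth}

Suppose only that $\bd_1$ is unbounded and eventually exceeds every power of $\bd_2$. Then it also eventually exceeds every power of $\beta=\bd_2+2$. For each $d\geq1$, the inequality $\beta(n^d)^d\leq\bd_1(n)$ still holds for infinitely many $n$. Otherwise $\beta(n^d)>\beta(n)^{d+1}$ for all large $n$. Iterating $\nu$ times would give $n^{d^\nu}+2\geq2^{(d+1)^\nu}$, which is false for large $\nu$.

The proof of Theorem~\ref{thm:general} needs, for each $c$ and $d=c(c+2)$, just one such $n$ at which $\mathcal{A}_c$ fails. The proof of Lemma~\ref{lem:onemore} treats each length separately. So Theorem~\ref{thm:general} holds for these bounds as well under a stronger assumption: that for some $L\in\Sigma^p_{i+1}$, every $\Delta^p_{i+1}/\poly$ algorithm errs on $L$ at all large lengths.

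\section{Witnessing Theorems}\label{sec:witness}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
For $c\geq1$, define a Student $\mathcal{S}_c$ as follows. On input $x$, it sets $n=|x|+2$, $B=\rd(n^c)+2$, $N=B^c$, $Q=N+\qd(n^c)$ and $A_0=\{x\}$. In round $k+1$, for $k<N$, it computes all values $F_e(s_k,u)$ of length at most $n^c$ with $e<c$ and $u<Q^c$. It proposes those that are at most $t(x)$. It forms $A_{k+1}$ by adding the computed values and the Teacher's replies to $A_k$. This Student is feasible and uses $N$ rounds of at most $cQ^c$ candidates. If some $\mathcal{S}_c$ solves the problem, the theorem holds with $d=c(c+1)$.

Otherwise, for every $c$ there are an input $x$ and a play in which all candidates of $\mathcal{S}_c$ are refuted. Take such a play in $M$ for a nonstandard $c$. Its chain is $Q$-closed, so $K_Q$ satisfies the theory by Proposition~\ref{prop:axioms}. If $\qd=\mathrm{id}$, then $Q\geq n$, and $K_Q$ satisfies the non-strict schemes too. The model contains $x$. Every $y\leq t(x)$ in $K_Q$ was proposed in some round $k+1\in I$, so $A_{k+1}$ contains a refutation of $y$. By Lemma~\ref{lem:truth}, $K_Q\models\exists z\leq t(x)\ \neg\varphi(x,y,z)$. So the provable sentence fails in $K_Q$, a contradiction.
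\end{proof}

\end{document}
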